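\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,tikz}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On unimodular triangulations of normal edge polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge polytope of a connected graph is normal if and only if it is covered by unimodular simplices. We show that a normal edge polytope need not have a unimodular triangulation, regular or not. Our example is a graph with $13$ vertices, and the obstruction is a closed walk in a signed graph whose vertices are binomials of the toric ideal. We then show that it is NP-hard to distinguish the normal edge polytopes that have a regular unimodular triangulation from those that have no unimodular triangulation at all. In particular, deciding whether the toric ideal of a graph has a squarefree initial ideal is NP-hard, even when the edge ring is known to be normal.
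\end{abstract}

\noindent\textbf{Keywords} Edge polytope; Unimodular triangulation; Toric ideal; Signed graph; NP-hardness\\

\noindent\textbf{MSC2020} 52B20, 13F65, 05C22, 68Q17

\section{Introduction}
All graphs are finite and simple unless they are called multigraphs, and $[n]$ stands for $\{1,\ldots,n\}$. For an edge $e=uv$ of a graph $G$, let $\rho(e)\in\mathbb{Z}^{V(G)}$ be the sum of the unit vectors at $u$ and $v$. For $F\subset E(G)$, let $\rho(F)=\sum_{e\in F}\rho(e)$. Two cycles or paths are \textit{disjoint} if they share no vertex. A \textit{bridge} between them is an edge with one end on each.

The \textit{edge polytope} $\PP_G$ is the convex hull of the vectors $\rho(e)$, and $I_G$ denotes the toric ideal of these vectors over a field $K$. The polytope is \textit{normal} if the edge ring $K[E(G)]/I_G$ is normal. A lattice simplex is \textit{unimodular} if its vertices affinely generate all lattice points of its affine hull. We have the implications
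\begin{equation}\label{eq:chain}
\begin{array}{c}\text{regular unimodular}\\ \text{triangulation}\end{array}\Rightarrow
\begin{array}{c}\text{unimodular}\\ \text{triangulation}\end{array}\Rightarrow
\begin{array}{c}\text{cover by unimodular}\\ \text{simplices}\end{array}\Rightarrow\ \text{normal},
\end{equation}
and the first property holds exactly when $I_G$ has a squarefree initial ideal \cite[Corollary 8.9]{St}. See \cite{HPPS} for this hierarchy for general lattice polytopes, and \cite{Mo} for recent work on $(0,1)$-polytopes.

One line of research asks which arrows of \eqref{eq:chain} can be reversed for edge polytopes. Ohsugi and Hibi \cite{OH98} proved that the last one can. They also showed that the first one cannot \cite{OH99}: a certain graph with ten vertices has a normal edge polytope with no regular unimodular triangulation. That polytope does have a nonregular unimodular triangulation \cite{FZ}. Ohsugi \cite{Oh02} found infinitely many normal edge polytopes without a regular unimodular triangulation, and the smallest ones were studied in \cite{Hetal}. These results leave the middle arrow undecided. Does every normal edge polytope have a unimodular triangulation?

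A second line of research asks how to recognize the graphs with the first property. Ohsugi \cite{Oh99} gave a necessary and sufficient condition, which requires the existence of edge weights satisfying inequalities attached to pairs of odd cycles. Hamano \cite{Ha} derived sufficient conditions that can be read from the graph, and further positive results are collected in \cite[Section 3]{HPPS}. Is there an efficient criterion, or one by finitely many forbidden induced subgraphs, that tells which normal edge polytopes have a (regular) unimodular triangulation?

As far as we know, both questions have remained open. In this paper we answer the first in the negative, by a graph with $13$ vertices and $23$ edges that can be checked by hand (Theorem~\ref{thm:example}). For the second, we prove that the recognition problem is NP-hard, with or without regularity (Theorem~\ref{thm:hard}), and that no finite list of forbidden induced subgraphs exists (Corollary~\ref{cor:local}).

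We state our obstruction in the terminology of Huh, Kim and Park \cite{HKP}. They put a sign on every incidence of a graph and describe the resulting toric ideal by counting the unbalanced vertex terms of closed walks. We consider closed walks in an auxiliary signed graph whose vertices are binomials of $I_G$. Their description of primitive walks splits the primitive walks with no unbalanced vertex term into two kinds: cycles, and walks made of two odd-signed closed walks. The example of \cite{OH99} comes from a walk of the first kind. We show that a walk of the second kind excludes every unimodular triangulation.

\section{Preliminaries}
We fix notation for walks, and then recall what we need about edge polytopes and signed graphs.

\subsection{Walks and matchings in a graph}
Let $\bw$ be a walk with no repeated edge. We write $\bw^+$ for the set of its first, third, \ldots\ edges and $\bw^-$ for the set of its other edges. For a path of odd length these sets do not depend on the direction. If $\bw$ is closed and has even length, then $\rho(\bw^+)=\rho(\bw^-)$, and the two sets give the two monomials of a binomial of $I_G$.

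Let $e=uv$ be a bridge between disjoint odd cycles $C\ni u$ and $C'\ni v$. The graph $C\cup C'\cup e$ has exactly one perfect matching, which we denote by $M_e$. It consists of $e$ and the edges in even positions when $C$ is read from $u$ and $C'$ is read from $v$, in either direction.

\subsection{Triangulations of edge polytopes}
From now on, $G$ is connected and not bipartite. It satisfies the \textit{odd cycle condition} if any two disjoint odd cycles have a bridge.

\begin{theorem}[\cite{OH98}; see also \cite{SVV}]\label{thm:known}
The following hold.
\begin{itemize}
\item[\rm(i)] $\PP_G$ is normal if and only if $G$ satisfies the odd cycle condition.
\item[\rm(ii)] A set of edges gives a full-dimensional simplex in $\PP_G$ if and only if it forms a spanning subgraph in which every component has exactly one cycle, of odd length. The simplex is unimodular if this subgraph is connected.
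\end{itemize}
\end{theorem}

All triangulations are by lattice simplices. The only lattice points of $\PP_G$ are its vertices, so we regard a triangulation $\Delta$ as a simplicial complex on $E(G)$. Every vector $x$ in the cone over $\PP_G$ has a unique expression $x=\sum_{e\in\sigma}c_e\rho(e)$ with $\sigma\in\Delta$ and all $c_e>0$. The face $\sigma$ is the \textit{carrier} of $x$. If $\Delta$ is unimodular and $x$ is an integer combination of the $\rho(e)$, then the $c_e$ are integers. Uniqueness gives the following.

\begin{observation}\label{obs}
If $F,F'\in\Delta$ and $\rho(F)=\rho(F')$, then $F=F'$.
\end{observation}

A generic weight $\omega:E(G)\to\mathbb{R}$ defines a \textit{regular} triangulation. A set $\sigma$ is one of its faces when some $y:V(G)\to\mathbb{R}$ satisfies $y(u)+y(v)\le\omega(uv)$ for all edges $uv$, with equality exactly on $\sigma$.

\subsection{Directed closed walks in a signed graph}
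We use the terminology of \cite{HKP}. A \textit{signed (multi)graph} $(\Sigma,\tau)$ is a loopless (multi)graph with a sign $\tau(e,v)\in\{1,-1\}$ for each edge $e$ and each end $v$ of $e$. These signs are the nonzero entries of the incidence matrix $A(\Sigma,\tau)$, whose rows are indexed by the vertices. In a closed walk $v_1e_1v_2\cdots v_ke_kv_1$, with indices modulo $k$, the vertex term $v_i$ is \textit{unbalanced} if $\tau(e_{i-1},v_i)=\tau(e_i,v_i)$. The walk is \textit{even-signed} or \textit{odd-signed} according to the parity of the number of unbalanced terms. Every even-signed closed walk gives a binomial in the toric ideal of $A(\Sigma,\tau)$, and the walk is called \textit{primitive} if this binomial is primitive.

We call a nontrivial closed walk \textit{directed} if it has no unbalanced vertex term. We call it \textit{reversing} if it is directed and there are $i,j$ with $v_i=v_j$ and $\tau(e_i,v_i)=-\tau(e_j,v_j)$. The last condition says that the closed section from $v_i$ to $v_j$ is odd-signed. We record two special cases of results of \cite{HKP}.

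\begin{theorem}[{\cite[Proposition 2.13 and Theorem 3.1]{HKP}}]\label{thm:HKP}
Let $(\Sigma,\tau)$ be a signed graph.
\begin{itemize}
\item[\rm(i)] If the kernel of $A(\Sigma,\tau)$ contains a nonzero nonnegative integer vector, then $(\Sigma,\tau)$ has a directed closed walk.
\item[\rm(ii)] If a primitive walk is split at a repeated vertex into two nontrivial closed walks, then both are odd-signed. Hence a primitive directed closed walk is a cycle or is reversing.
\end{itemize}
\end{theorem}

\section{The main results}
Subsection~\ref{sub:obstruction} gives the obstruction and the example, and Subsection~\ref{sub:recognition} treats the recognition problem. The theorems are proved in Section~\ref{sec:proofs}.

\subsection{A normal edge polytope with no unimodular triangulation}\label{sub:obstruction}

\begin{definition}
A \textit{yoke} of $G$ consists of disjoint odd cycles $C$ and $C'$, a bridge $e$ between them, and a path $\bp$ of length at least two from $C$ to $C'$ with no internal vertex on $C\cup C'$. We require $C\cup C'\cup e\cup\bp$ to be an induced subgraph of $G$.
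\end{definition}

Let $e=uv$ with $u\in C$, and let $\bp$ run from $q\in C$ to $q'\in C'$. The vertices $u$ and $q$ cut $C$ into two arcs of different parities. (If $u=q$, the arcs are the trivial walk and $C$ itself.) The same holds for $q'$ and $v$ on $C'$. Start at $v$ and follow $e$, an arc of $C$, the path $\bp$, and an arc of $C'$. For each arc of $C$, exactly one arc of $C'$ makes the length even. This gives two closed walks $\bw_1$ and $\bw_2$, and $e\in\bw_i^+$ for both.

\begin{definition}
The signed multigraph $\Sigma(G)$ has as vertices the unordered pairs $\{\bw_i^+,\bw_i^-\}$ that arise from yokes. In each pair, one of the two sets is declared \textit{positive}. Every yoke is an edge joining its two pairs. Its sign at a pair is $1$ if the set containing $e$ is the positive one, and $-1$ otherwise.
\end{definition}

The choice of positive sets does not affect which walks are directed or reversing.

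\begin{theorem}\label{thm:obstruction}
If $\Sigma(G)$ has a reversing closed walk, then $\PP_G$ has no unimodular triangulation.
\end{theorem}

\begin{theorem}\label{thm:example}
Let $G_{13}$ be the union of the seven triangles
\[A=a_0a_1a_2,\quad B=b_0b_1b_2,\quad Z=a_0b_0z,\quad X_i=a_ic_ix_i,\quad Y_i=b_ic_iy_i\quad(i=1,2)\]
and the two edges $x_1y_2$ and $x_2y_1$ (see Figure~\ref{fig}). Then the edge polytope of $G_{13}$ is normal and has no unimodular triangulation.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,every node/.style={circle,draw,fill=white,inner sep=1pt,minimum size=15pt,font=\footnotesize}]
\node (a0) at (-1.4,0) {$a_0$}; \node (b0) at (1.4,0) {$b_0$}; \node (z) at (0,0.7) {$z$};
\node (a1) at (-2.8,0.9) {$a_1$}; \node (a2) at (-2.8,-0.9) {$a_2$};
\node (b1) at (2.8,0.9) {$b_1$}; \node (b2) at (2.8,-0.9) {$b_2$};
\node (c1) at (0,1.5) {$c_1$}; \node (c2) at (0,-1.5) {$c_2$};
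\node (x1) at (-1.8,2.1) {$x_1$}; \node (y1) at (1.8,2.1) {$y_1$};
\node (x2) at (-1.8,-2.1) {$x_2$}; \node (y2) at (1.8,-2.1) {$y_2$};
\draw (a0)--(a1)--(a2)--(a0) (b0)--(b1)--(b2)--(b0) (a0)--(b0)--(z)--(a0);
\draw (a1)--(c1)--(x1)--(a1) (b1)--(c1)--(y1)--(b1) (a2)--(c2)--(x2)--(a2) (b2)--(c2)--(y2)--(b2);
\draw[dashed] (x1)--(y2) (x2)--(y1);
\end{tikzpicture}
\caption{The graph $G_{13}$. The two edges that lie in no triangle are dashed.}\label{fig}
\end{figure}

Deleting $c_2$, $x_2$ and $y_2$ leaves the ring of five triangles from \cite{OH99}. We do not know whether $13$ is the smallest possible number of vertices.

\subsection{Recognizing the graphs with a unimodular triangulation}\label{sub:recognition}

\begin{theorem}\label{thm:hard}
Given a connected graph $G$ with $\PP_G$ normal, it is NP-hard to distinguish between the following two cases:
\begin{itemize}
\item[\rm(a)] $\PP_G$ has a regular unimodular triangulation;
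\item[\rm(b)] $\PP_G$ has no unimodular triangulation.
\end{itemize}
Hence, for such graphs, it is NP-hard to decide whether $\PP_G$ has a unimodular triangulation, whether it has a regular one, and whether $I_G$ has a squarefree initial ideal.
\end{theorem}

The proof uses a construction that turns conditions on linear orders into a graph. A \textit{bundle} with index set $I$, where $|I|\ge2$, is the bipartite graph formed by internally disjoint paths
\[T_i:\ v_0\,v_1^i\,v_2^i\,v_3^i\,v_4^i\,v_5\qquad(i\in I).\]
We call $v_0$ and $v_5$ the \textit{poles}, and $v_2^iv_3^i$ the \textit{middle edge} of $T_i$. A \textit{port} of the bundle is a quadruple $(a,b,c,d)$ of vertices, its \textit{terminals}, as in the table below. There is a \textit{single} port $[i,j]$ for any distinct $i,j\in I$. When $I=\{0,1,2\}$ there is also a \textit{double} port. Given a linear order $\prec$ on $I$, each port is true or false. Given real numbers $t_i$ $(i\in I)$, each port has two numbers $\alpha$ and $\beta$, and its \textit{value} is $\alpha-\beta$.
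\begin{center}\small
\begin{tabular}{lllll}
\toprule
port & $(a,b,c,d)$ & true if & $\alpha$ & $\beta$\\ \midrule
$[i,j]$ & $(v_0,v_4^i,v_5,v_3^j)$ & $i\prec j$ & $t_j$ & $t_i$\\
double & $(v_2^1,v_2^2,v_3^2,v_3^1)$ & $1\prec0$ or $2\prec0$ & $\min\{t_0+t_1,\,t_0+t_2,\,t_1+t_2\}$ & $2\min\{t_1,t_2\}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{definition}
A \textit{network} $\NN$ consists of finitely many disjoint bundles and at least two links. A \textit{link} is a pair of ports on different bundles, at least one of them single. Every bundle must carry a port of some link.

The graph $G(\NN)$ is obtained from the bundles as follows. For each link $\ell$, with ports $(a,b,c,d)$ and $(a',b',c',d')$, add a set $S_\ell=\{m_a,m_b,m_c,m_d\}$ of four new vertices and the paths
\begin{equation}\label{eq:link}
a\,m_a\,a',\qquad b\,m_b\,d',\qquad c\,m_c\,c',\qquad d\,m_d\,b'.
\end{equation}
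Then add all edges between $S_\ell$ and $S_{\ell'}$ for $\ell\ne\ell'$. These are the \textit{cross edges}.
\end{definition}

Note that \eqref{eq:link} is symmetric in the two ports.

\begin{theorem}\label{thm:network}
Let $\NN$ be a network and $G=G(\NN)$.
\begin{itemize}
\item[\rm(i)] $G$ is connected and not bipartite, and $\PP_G$ is normal.
\item[\rm(ii)] If $\PP_G$ has a unimodular triangulation, then the index sets of the bundles have linear orders under which every link has a true port.
\item[\rm(iii)] Suppose that numbers $t_i$ can be chosen on each bundle so that the two values of every link have a positive sum. Then $\PP_G$ has a regular unimodular triangulation.
\end{itemize}
\end{theorem}

A signed graph $(\Sigma,\tau)$ with at least two edges and no isolated vertex defines a network. Take a bundle with index set $\{1,2\}$ for each vertex, and a link for each edge $e$. The port of this link at an end $v$ is $[1,2]$ if $\tau(e,v)=1$, and $[2,1]$ otherwise. Denote the resulting graph by $G(\Sigma,\tau)$.

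\begin{corollary}\label{cor:signed}
The edge polytope of $G(\Sigma,\tau)$ has no unimodular triangulation if $(\Sigma,\tau)$ has a reversing closed walk. It has a regular unimodular triangulation if $(\Sigma,\tau)$ has no directed closed walk.
\end{corollary}

\begin{proof}
Given orders as in Theorem~\ref{thm:network}(ii), put $s(v)=1$ if $1\prec2$ in the bundle of $v$, and $s(v)=-1$ otherwise. Lemma~\ref{lem:signs} below then shows that there is no reversing closed walk.

Suppose that there is no directed closed walk. By Theorem~\ref{thm:HKP}(i) and Gordan's theorem of the alternative, some real vector $s$ satisfies $\tau(e,u)s(u)+\tau(e,v)s(v)>0$ for every edge $e=uv$. Apply Theorem~\ref{thm:network}(iii) with $t_1=0$ and $t_2=s(v)$ in the bundle of $v$.
\end{proof}

\begin{corollary}\label{cor:local}
For every $k\ge3$ there is a connected graph $G$ such that $\PP_G$ is normal and has no unimodular triangulation, while the edge polytope of every induced subgraph with at most $k$ vertices has a regular unimodular triangulation.
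\end{corollary}

\begin{proof}
Let $\Sigma$ consist of two cycles of length $k$ with one common vertex $v$. At $v$, give the sign $1$ to both edges of the first cycle and $-1$ to both edges of the second. At every other vertex, give the two edges opposite signs. The walk around the first cycle and then the second is reversing, so the edge polytope of $G=G(\Sigma,\tau)$ has no unimodular triangulation.

Every directed closed walk uses all edges of $\Sigma$, so $\Sigma-e$ has none, for any edge $e$. A set $U$ of at most $k$ vertices of $G$ misses $S_e$ for some $e$, and then $G[U]$ is an induced subgraph of $G(\Sigma-e,\tau)$. By Corollary~\ref{cor:signed}, $\PP_{G[U]}$ is a face of a polytope with a regular unimodular triangulation, and so it has one too.
\end{proof}

\section{Properties of odd cycles and walks}
This section collects the lemmas used in Section~\ref{sec:proofs}. The first two produce faces of a triangulation $\Delta$ of $\PP_G$. Carriers were used in a related way in \cite{DFMR}, to exclude quadratic triangulations by a SAT computation.

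\begin{lemma}\label{lem:matching}
If $\Delta$ is unimodular and $G[U]$ has a perfect matching, then exactly one perfect matching of $G[U]$ is a face of $\Delta$.
\end{lemma}

\begin{proof}
For every perfect matching $M$ of $G[U]$, the vector $\rho(M)$ is the indicator vector of $U$. Its coefficients on its carrier are positive integers, so the carrier is a perfect matching of $G[U]$. Uniqueness is Observation~\ref{obs}.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $F\in\Delta$ consist of edges of $G[U]$. Let $\bp$ be a path of length at least two with both ends in $U$, whose internal vertices lie outside $U$ and have degree two in $G[U\cup V(\bp)]$. Then $F\cup\bp^+\in\Delta$ or $F\cup\bp^-\in\Delta$.
\end{lemma}

\begin{proof}
The cones over the faces not containing $F$ are closed and miss $\rho(F)$. So for small $\varepsilon>0$, the carrier $\sigma$ of $x=\rho(F)+\varepsilon\rho(E(\bp))$ contains $F$. Since $x$ vanishes outside $U\cup V(\bp)$, all edges of $\sigma$ lie in $G[U\cup V(\bp)]$. Hence the coefficients of any two consecutive edges of $\bp$ add up to $2\varepsilon$. The coefficients are therefore constant on $\bp^+$ and constant on $\bp^-$, and one of the two constants is positive.
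\end{proof}

Let $\omega$ be a weight on $E(G)$, and let $C,C'$ be disjoint odd cycles. There is a unique function $y$ on $U=V(C)\cup V(C')$ with $y(u)+y(v)=\omega(uv)$ for all edges $uv$ of $C\cup C'$. Explicitly, $2y(u)$ is the alternating sum of the weights around the cycle through $u$, starting at $u$. We call $y$ the \textit{potential} of the pair. An edge $uv$ of $G[U]$ is \textit{violated} if $y(u)+y(v)>\omega(uv)$, and $\omega$ \textit{breaks} the pair if some edge is violated. Since $y$ is linear in $\omega$, a broken pair stays broken under small changes of $\omega$. The next lemma is a variant of the sufficiency part of Ohsugi's criterion \cite{Oh99}.

\begin{lemma}\label{lem:break}
If some weight breaks every pair of disjoint odd cycles, then $\PP_G$ has a regular unimodular triangulation.
\end{lemma}

\begin{proof}
We may take the weight to be generic. Suppose that a face of its regular triangulation contains two disjoint odd cycles. The function $y$ that defines this face restricts to their potential, so no edge is violated, a contradiction. By Theorem~\ref{thm:known}(ii), all maximal faces are unimodular.
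\end{proof}

The following is the easy direction of the $2$-satisfiability criterion of \cite{APT}, stated for signed graphs.

\begin{lemma}\label{lem:signs}
Let $(\Sigma,\tau)$ be a signed multigraph, and let $s:V(\Sigma)\to\{1,-1\}$ be such that every edge $e$ has an end $v$ with $s(v)=\tau(e,v)$. Then $(\Sigma,\tau)$ has no reversing closed walk.
\end{lemma}

\begin{proof}
For a directed closed walk $v_1e_1\cdots v_ke_kv_1$, put $s_i=s(v_i)\tau(e_i,v_i)$. Since $\tau(e_i,v_{i+1})=-\tau(e_{i+1},v_{i+1})$, the hypothesis for $e_i$ says that $s_i=1$ or $s_{i+1}=-1$. So $s_i\ge s_{i+1}$ for all $i$ modulo $k$, and all $s_i$ are equal. Thus $v_i=v_j$ implies $\tau(e_i,v_i)=\tau(e_j,v_j)$.
\end{proof}

Finally we describe the odd cycles created by one link.

\begin{lemma}\label{lem:paths}
Two disjoint paths of a bundle whose four ends are the terminals of a port $(a,b,c,d)$ form a pair of one of the following types.
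\begin{itemize}
\item[\rm(I)] An $(a,b)$-path and a $(c,d)$-path, both of even length. There is exactly one such pair. The only other edges induced on its vertices are the bridge $bc$ and, for the double port, the bridge $ad$.
\item[\rm(II)] An $(a,d)$-path and a $(b,c)$-path, both of odd length. For the port $[i,j]$ the only such pair is $v_0v_1^jv_2^jv_3^j$ with the edge $bc$. For the double port, the pair consists either of the middle edges of $T_1$ and $T_2$, or of the middle edge of $T_k$ and the path $v_2^hv_1^h\,T_0\,v_4^hv_3^h$, where $\{k,h\}=\{1,2\}$. In the last case the middle edge of $T_h$ is a chord of the long path. There are no other edges induced on the vertices of the pair.
\end{itemize}
\end{lemma}

\begin{proof}
For the port $[i,j]$ both poles are terminals. So the path from $b$ follows $T_i$ and stops at a pole, and the path from $d$ follows $T_j$ and stops at the other pole. For the double port, the path from a terminal is its middle edge or passes through the nearest pole. The listed pairs arise when neither, both, or exactly one of the two middle edges is used. The statements on induced edges follow by inspection.
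\end{proof}

For a link $\ell$, let $J_\ell$ be the subgraph of $G(\NN)$ induced on $S_\ell$ and the two bundles of $\ell$.

\begin{lemma}\label{lem:link}
Every odd cycle of $J_\ell$ contains $m_a$ or $m_c$. The pairs of disjoint odd cycles of $J_\ell$ are exactly the unions of the four paths \eqref{eq:link} with the pair of type {\rm(I)} at one port and a pair of type {\rm(II)} at the other.
\end{lemma}

\begin{proof}
A cycle that avoids $m_a$ and $m_c$ either lies in a bundle, or consists of a $(b,d)$-path, a $(b',d')$-path and four more edges. These two paths have odd length, so the cycle is even in both cases.

An odd cycle contains a positive even number of vertices of $S_\ell$. So two disjoint odd cycles contain two each, and they meet each bundle in a pair as in Lemma~\ref{lem:paths}. Under \eqref{eq:link}, the pairing $ab|cd$ corresponds to $a'd'|b'c'$, and $ad|bc$ corresponds to $a'b'|c'd'$. Hence the two types differ. Conversely, pairs of different types give two disjoint cycles, each made of an even path, an odd path and four edges.
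\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:obstruction} and~\ref{thm:example}}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $\Delta$ be a unimodular triangulation. At a vertex of $\Sigma(G)$, let $s=1$ if its positive set is a face of $\Delta$, and $s=-1$ otherwise. It suffices to check the hypothesis of Lemma~\ref{lem:signs}.

Take a yoke. The only perfect matching of $G[V(C)\cup V(C')]$ is $M_e$, so $M_e\in\Delta$ by Lemma~\ref{lem:matching}. By Lemma~\ref{lem:extend}, $M_e\cup\bp^+$ or $M_e\cup\bp^-$ is a face.

The edges of $\bw_i^+$ on $C$ and $C'$ are in even positions when counted from $u$ and $v$, so they belong to $M_e$. Since the two arcs of $C$ have different parities, one of $\bw_1^+,\bw_2^+$ lies in $M_e\cup\bp^+$ and the other lies in $M_e\cup\bp^-$. Thus $\bw_i^+\in\Delta$ for some $i$, and then $\bw_i^-\notin\Delta$ by Observation~\ref{obs}. At the vertex $\{\bw_i^+,\bw_i^-\}$, the sign of the yoke therefore equals $s$.
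\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\Gamma$ be the graph on the seven listed triangles in which two are adjacent if they share a vertex. It is the union of the paths $AZB$, $AX_1Y_1B$ and $AX_2Y_2B$, so it has no cycle of length less than five. The ends of $x_1y_2$ have no common neighbor, and the same holds for $x_2y_1$. Hence $G_{13}$ has no other triangle.

\begin{claim}
$G_{13}$ satisfies the odd cycle condition.
\end{claim}

\begin{proof}
Suppose that $C$ and $C'$ are disjoint odd cycles with no bridge. We may assume that both are induced. Up to symmetry, a triangle is $A$, $Z$ or $X_1$. Deleting it together with all its neighbors leaves, respectively, the path $y_1b_1b_2y_2$, the hexagon $x_1c_1y_1x_2c_2y_2$, or the path $zb_0b_2c_2x_2$. These graphs are bipartite, so neither $C$ nor $C'$ is a triangle.

Thus $U=V(C)\cup V(C')$ has at least ten vertices, and each $v\in U$ has $\deg(v)-2$ neighbors outside $U$. The graph has one vertex of degree two, four of degree three and eight of degree four. So at least $0+4\cdot1+5\cdot2=14$ edges leave $U$. But at most three vertices lie outside $U$, and they meet at most $12$ edges.
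\end{proof}

By Theorem~\ref{thm:known}(i), the edge polytope is normal. It remains to find a reversing closed walk in $\Sigma(G_{13})$.

For adjacent triangles $R$ and $R'$, let $F(R,R')$ consist of the two edges of $R$ at the common vertex and the edge of $R'$ opposite to that vertex. Let $R'RR''$ be a path of $\Gamma$. Then $R'\cup R\cup R''$ is an induced subgraph. Indeed, a fourth triangle with an edge on its vertex set would give a cycle of length at most four in $\Gamma$, and the edges $x_1y_2$ and $x_2y_1$ join triangles at distance three in $\Gamma$. So we have a yoke with cycles $R'$ and $R''$, in which $e\cup\bp=R$. Its sets $\bw_1^+$ and $\bw_2^+$ are $F(R,R')$ and $F(R,R'')$, and the corresponding sets $\bw_i^-$ are $F(R',R)$ and $F(R'',R)$.

Consider the closed walk
\[A,\ Z,\ B,\ Y_1,\ X_1,\ A,\ X_2,\ Y_2,\ B,\ Z,\ A,\ X_1,\ Y_1,\ B,\ Y_2,\ X_2,\ A\]
of $\Gamma$. Any three cyclically consecutive terms form a path. So it gives a closed walk in $\Sigma(G_{13})$, with one vertex term $\{F(R,R'),F(R',R)\}$ for each step from $R$ to $R'$. This term is entered by a yoke whose bridge lies in $F(R,R')$, and it is left by a yoke whose bridge lies in $F(R',R)$. Hence no term is unbalanced. The steps from $A$ to $Z$ and from $Z$ to $A$ give the same vertex, which is left with opposite signs. So the walk is reversing, and Theorem~\ref{thm:obstruction} applies.
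\end{proof}

\subsection{Proof of Theorem~\ref{thm:network}}
Let $S=\bigcup_\ell S_\ell$. Every odd cycle of $G$ meets $S$, because the bundles are bipartite. If it meets $S$ only in $S_\ell$, then it lies in $J_\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:network}{\rm(i)}]
The graph $G[S]$ is connected and every bundle is attached to it, so $G$ is connected. It has odd cycles by Lemma~\ref{lem:link}. If no cross edge is a bridge between two disjoint odd cycles, then all their vertices in $S$ belong to one set $S_\ell$. The cycles then lie in $J_\ell$, and they have a bridge by Lemmas~\ref{lem:link} and~\ref{lem:paths}(I). Now apply Theorem~\ref{thm:known}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}{\rm(ii)}]
Let $\Delta$ be a unimodular triangulation. In each bundle, put $i\prec j$ if $T_i^+\cup T_j^-\in\Delta$. By Lemma~\ref{lem:matching} applied to the induced cycle $T_i\cup T_j$, exactly one of $i\prec j$ and $j\prec i$ holds for $i\ne j$. The perfect matchings of $T_i\cup T_j\cup T_k$ are $T_i^+\cup T_j^-\cup T_k^-$ and the two others obtained by permuting the indices. One of them is a face, so among any three indices one precedes the other two. Hence $\prec$ is a linear order.

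Suppose that both ports of a link $\ell$ are false. Call them $\pi$ and $\pi'$, in either order. For pairs $Q$ and $Q'$ of type (II) at $\pi$ and $\pi'$, put
\[N(Q,Q')=Q^+\ \cup\ \{\text{the four edges from $S_\ell$ to the terminals of $\pi'$}\}\ \cup\ Q'^-,\]
where $Q^\pm$ is the union of the sets $\bp^\pm$ over the two paths $\bp$ of $Q$. This is a perfect matching on $V(Q)\cup S_\ell\cup V(Q')$.

\begin{claim}\label{claim:face}
For every pair $Q'$ of type {\rm(II)} at $\pi'$, there is a pair $Q$ of type {\rm(II)} at $\pi$ with $N(Q,Q')\in\Delta$.
\end{claim}

\begin{proof}
Let $C,C'$ be the disjoint odd cycles given by $Q'$ and the pair of type (I) at $\pi$, and let $U$ be their vertex set. By Lemma~\ref{lem:paths}, the other edges of $G[U]$ are one or two bridges at $\pi$ and at most one chord at $\pi'$. By Lemma~\ref{lem:matching}, some perfect matching $M$ of $G[U]$ is a face.

Suppose that $M$ contains the chord, which is the middle edge of a path $T_h$ in the bundle of $\pi'$. Then $v_1^h$ and $v_4^h$ are matched to the poles, so $M\supset T_h^+\cup T_0^-$. This gives $h\prec0$, although $\pi'$ is false. So $M$ contains no chord. Since $C$ is odd, $M$ contains an odd number of bridges, hence exactly one bridge $e$. Thus $M=M_e$.

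Now we work in the bundle of $\pi$. If $\pi=[i,j]$, then $M_e$ meets this bundle in $T_i^+\cup\{v_3^jv_4^j\}$, and we put $\bp=v_0v_1^jv_2^jv_3^j$. If $\pi$ is double, then $e$ is the middle edge of some $T_k$ and $M_e$ meets the bundle in $T_k^+\cup T_h^-$, where $\{k,h\}=\{1,2\}$; we put $\bp=T_0$. In both cases, the rest of $M_e$ consists of $Q'^-$ and the four edges from $S_\ell$ to the terminals of $\pi'$.

The internal vertices of $\bp$ are not terminals of $\pi$, so Lemma~\ref{lem:extend} applies. The set $M_e\cup\bp^-$ contains $T_i^+\cup T_j^-$ in the first case and $T_k^+\cup T_0^-$ in the second. As $\pi$ is false, it is not a face. So $M_e\cup\bp^+$ is a face. It contains $N(Q,Q')$, where $Q$ is the pair of type (II) formed by $e$ and a path containing $\bp$.
\end{proof}

Name the ports so that $\pi'$ is single, and let $Q'$ be its unique pair of type (II). Claim~\ref{claim:face} gives $Q$ with $N(Q,Q')\in\Delta$. The same claim, with the ports exchanged and applied to $Q$, gives $N(Q',Q)\in\Delta$. These are two different perfect matchings on the same vertex set, contrary to Observation~\ref{obs}.
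\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}{\rm(iii)}]
We construct a weight as in Lemma~\ref{lem:break} in three steps. For a link $\ell$ with ports $\pi=(a,b,c,d)$ and $\pi'=(a',b',c',d')$, the hypothesis allows us to choose $\lambda_\ell$ with
\begin{equation}\label{eq:lambda}
\beta(\pi)-\alpha(\pi')<\lambda_\ell<\alpha(\pi)-\beta(\pi').
\end{equation}
Let $L$ be a large number. In every $S_\ell$, put $f(m_a)=f(m_c)=2L$ and $f(m_b)=f(m_d)=L$. Put $f=0$ on the bundles. Define $\omega_0$ as follows. The middle edge of each $T_i$ has weight $t_i$. The two edges of \eqref{eq:link} at $m\in S_\ell$ have weight $f(m)$, except that $am_a$ has weight $f(m_a)+\lambda_\ell$. All other edges have weight $0$.

\begin{claim}\label{claim:local}
The weight $\omega_0$ breaks every pair of disjoint odd cycles in $J_\ell$.
\end{claim}

\begin{proof}
Suppose that a pair is not broken, and let $y$ be its potential. Let $\varphi(\pi)$ and $\varphi(\pi')$ be the sums of $y$ over the terminals of $\pi$ and $\pi'$. The paths \eqref{eq:link} give $\varphi(\pi)=\varphi(\pi')+\lambda_\ell$.

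On an odd path $\bp$ contained in one of the cycles, the values of $y$ at the two ends add up to $\omega_0(\bp^+)-\omega_0(\bp^-)$. So at the port with a pair of type (II), $\varphi$ equals $t_j$ if the port is $[i,j]$, and it equals $t_1+t_2$, $t_0+t_1$ or $t_0+t_2$ if the port is double. Thus $\varphi\ge\alpha$ there.

Now write $(a,b,c,d)$ for the port with the pair of type (I). If it is $[i,j]$, then $y(a)=y(b)+t_i$ and $y(d)=y(c)$. As $bc$ is not violated, $\varphi=2(y(b)+y(c))+t_i\le t_i$. If it is double, then $y(a)=y(b)$ and $y(c)=y(d)$. As $ad$ and $bc$ are not violated, $\varphi\le2\min\{t_1,t_2\}$. Thus $\varphi\le\beta$ there.

Therefore $\alpha(\pi')+\lambda_\ell\le\beta(\pi)$ or $\alpha(\pi)\le\beta(\pi')+\lambda_\ell$, contrary to \eqref{eq:lambda}.
\end{proof}

Change the weights of the non-cross edges by less than $1$, so that they become linearly independent over $\mathbb{Q}$ and Claim~\ref{claim:local} still holds for all links. The cross edges keep the weight $0$. Call the result $\omega_1$. Below, $O(1)$ denotes a quantity bounded in terms of $\NN$, the $t_i$ and the $\lambda_\ell$, independently of $L$.

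\begin{claim}\label{claim:global}
For large $L$, the weight $\omega_1$ breaks every pair of disjoint odd cycles that contains a non-cross edge.
\end{claim}

\begin{proof}
Suppose that such a pair $C,C'$ is not broken. Let $U$ be its vertex set and $y$ its potential. In the formula for $2y(u)$, every edge of the cycle through $u$ has coefficient $\pm1$. By linear independence, $y$ is nowhere zero on a cycle with a non-cross edge. For the same reason no bridge satisfies $y(u)+y(v)=\omega_1(uv)$, and so
\begin{equation}\label{eq:strict}
y(u)+y(v)<\omega_1(uv)\quad\text{for every bridge $uv$.}
\end{equation}
Put $g=y-f$. Then
\begin{equation}\label{eq:g}
g(u)+g(v)=O(1)\quad\text{for every non-cross edge $uv$ of $C\cup C'$.}
\end{equation}
If one of the two cycles has no cross edge, then $g=O(1)$ on it, since it is odd. In that case $y=f+O(1)>0$ at its vertices in $S$.

Let $\mu$ be the maximum of $y$ on $S\cap U$. We have $\mu>0$. Indeed, take one of the cycles that has a non-cross edge. If it has no cross edge, use the previous remark. If it has a cross edge $uv$, then $y(u)=-y(v)\ne0$.

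We may assume that $\mu$ is attained at a vertex of $C$ in $S_\ell$. Every vertex $v\in U$ in $S\setminus S_\ell$ is joined to this vertex by a cross edge. So $y(v)\le-\mu$, and by \eqref{eq:strict} the inequality is strict if $v\in C'$. A cross edge of $C\cup C'$ has an end outside $S_\ell$, and the values of $y$ at its ends add up to $0$. It follows that this edge lies on $C$, that one end has $y=-\mu$, and that the other end lies in $S_\ell$ and has $y=\mu$.

Thus $C'$ has no cross edge. Its vertices in $S$ have $y>0$, so they lie in $S_\ell$, and $C'\subset J_\ell$. By Lemma~\ref{lem:link}, $C'$ contains one of the two vertices of $S_\ell$ with $f=2L$. Hence
\begin{equation}\label{eq:mu}
\mu\ge2L-O(1).
\end{equation}
If $C$ had no cross edge, it would lie in $J_\ell$ for the same reason, contrary to Claim~\ref{claim:local}.

Deleting the cross edges therefore cuts $C$ into paths, some of which may be single vertices. Call an end of such a path \textit{high} if $y=\mu$ and \textit{low} if $y=-\mu$. By \eqref{eq:mu}, we have $|g|\le\mu$ at a high end, while $g\le-\mu-L$ at a low end. By \eqref{eq:g}, $|g|$ varies by $O(1)$ along each path. So the ends of a path are both high or both low.

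Every cross edge joins a high end to a low end, so $C$ has an even number of cross edges. As $C$ is odd, one of the paths has odd length. Its ends $u\ne v$ satisfy $g(u)+g(v)=O(1)$ by \eqref{eq:g}. So they are high, they lie in $S_\ell$, and $2\mu=f(u)+f(v)+O(1)$. Since $C'$ already contains a vertex of $S_\ell$ with $f=2L$, we get $2\mu\le3L+O(1)$. This contradicts \eqref{eq:mu} for large $L$.
\end{proof}

Fix such an $L$. List the cross edges as $e_1,\ldots,e_r$, and obtain $\omega$ from $\omega_1$ by giving $e_k$ the weight $-\varepsilon^k$. For small $\varepsilon>0$, the pairs in Claim~\ref{claim:global} remain broken.

Let $C,C'$ be disjoint odd cycles made of cross edges, with vertex set $U$ and potential $y$. All edges of $G[U]$ are cross edges. Let $e_k=uv$ be the one with the least index. If $e_k$ lies on neither cycle, then $y=O(\varepsilon^{k+1})$ on $U$, and $e_k$ is violated. Suppose that $e_k$ lies on $C$, and let $x$ be the other neighbor of $u$ on $C$. Then $y(x)=\varepsilon^k/2+O(\varepsilon^{k+1})$, while $y=O(\varepsilon^{k+1})$ on $C'$. Since $C'$ is not contained in a single set $S_\ell$, the vertex $x$ has a neighbor $x'$ on $C'$, and $y(x)+y(x')>0>\omega(xx')$.

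So for small $\varepsilon$ the weight $\omega$ breaks every pair, and Lemma~\ref{lem:break} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Betweenness}, which is NP-complete \cite{Op}. An instance is a nonempty list of triples $(x,y,z)$ of distinct elements of $[n]$. The question is whether some linear order on $[n]$ places $y$ between $x$ and $z$ for every triple. Each triple is equivalent to the two clauses
\[(x\prec y\ \text{ or }\ z\prec y)\qquad\text{and}\qquad(y\prec x\ \text{ or }\ y\prec z).\]

Build a network $\NN$ with one \textit{main} bundle, whose index set is $[n+2]$. For each clause $(i_1\prec j_1\text{ or }i_2\prec j_2)$, add a bundle with index set $\{0,1,2\}$ and the four links given by the following columns.
\begin{center}
\begin{tabular}{lcccc}
\toprule
port on the bundle of the clause & $[0,1]$ & $[0,2]$ & double & double\\
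port on the main bundle & $[i_1,j_1]$ & $[i_2,j_2]$ & $[n+1,n+2]$ & $[n+2,n+1]$\\
\bottomrule
\end{tabular}
\end{center}
The graph $G=G(\NN)$ can be constructed in polynomial time. By Theorem~\ref{thm:network}(i), it is connected and $\PP_G$ is normal.

Suppose that $\PP_G$ has a unimodular triangulation, and take orders as in Theorem~\ref{thm:network}(ii). One of the ports $[n+1,n+2]$ and $[n+2,n+1]$ is false, so every double port is true. Hence, for each clause, the port $[0,k]$ is false for some $k\in\{1,2\}$, and then $[i_k,j_k]$ is true. So the order of the main bundle, restricted to $[n]$, solves the instance. Thus an instance with no solution gives case (b).

Conversely, suppose that an order on $[n]$ solves the instance. On the main bundle, let $t_i$ be the position of $i\in[n]$ in this order, and put $t_{n+1}=0$ and $t_{n+2}=1/4$. For each clause, choose $k$ with $i_k\prec j_k$ and let $\{k,h\}=\{1,2\}$. On the bundle of this clause put $t_0=0$, $t_k=-1/2$ and $t_h=n$.

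The link through $[0,k]$ then has total value at least $-1/2+1$, and the link through $[0,h]$ has total value at least $n-(n-1)$. The double port has $\alpha=-1/2$ and $\beta=-1$, so its two links have total values $1/2\pm1/4$. All four totals are positive, and Theorem~\ref{thm:network}(iii) gives case (a).

The assertion on initial ideals follows from \cite[Corollary 8.9]{St}.
\end{proof}

\end{document}
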